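# Dissipation assisted Thouless pumping beyond master equations: exponential accuracy and an exact thermal law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the dissipative Rice–Mele pump of Arceci, Kohn, Russomanno and Santoro through the exact dynamics of system and bath, for infinitely many cycles. We prove two results. First, a cold and weakly coupled Ohmic bath restores quantisation at finite driving frequency $\omega$. At zero temperature, the error is exponentially small in $1/\omega$, apart from an explicit term that vanishes with the coupling; the isolated pump has an error of order $\omega^2$. Second, at every temperature $T>0$ and every nonzero coupling, however strong, the charge pumped in the adiabatic limit is exactly $\tanh(\Delta_0/T)$, where $\Delta_0$ is the amplitude of the staggered potential. This value, derived for rational bath cutoffs, does not depend on the hoppings, the minimum gap, the coupling or the cutoff. Both results extend to broad classes of two-band pumps.

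## 1. Introduction

A slowly and cyclically deformed band insulator transports an integer charge per cycle [1]. The Rice–Mele chain [2] is the standard example and has been realised with cold atoms [3]. At finite frequency the quantisation is imperfect. If the isolated chain starts from its ground state, its long-time pumped charge has a correction of order $\omega^2$ [4].

Arceci, Kohn, Russomanno and Santoro [5] found numerically that a cold Ohmic bath removes most of this correction. They attributed the effect to an increased population of the lower Floquet band. They left two questions open, because the answers depended on the master equation used. Does zero-temperature dissipation make the correction exponentially small? How does the adiabatic pumped charge depend on the bath temperature?

Several works bear on the first question. Relaxation towards a superadiabatic ground state is known within master equations [6], and Floquet occupations have been studied with rate equations [7]. Quantised transport has also been obtained with engineered losses [8]. Rigorous transition probabilities are available for a single sweep with a dephasing bath [9]. None of these works bounds the long-time pumped charge of the Hamiltonian model.

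For the second question, the usual approach weights the Berry curvature with thermal occupations [10]. An exact linear-response expression for dissipative pumping is known, but it has been evaluated only approximately [11]. Mixed-state invariants stay quantised at finite temperature [12], but they are not the transported charge.

Here we address both questions without a Born, Markov or rotating-wave approximation. Theorem 1 proves the effect found in [5] and shows that its accuracy is exponential in the weak-coupling limit. Theorem 2 gives the adiabatic pumped charge in closed form at any coupling.

The closest precedents of Theorem 2 are two zero-temperature results. Henriet, Sclocchi, Orth and Le Hur expressed the ground-state Chern number of a dissipative spin through its magnetisation at the poles [13]. Rudner and Levitov showed that the displacement in a lossy bipartite chain is a winding number [14]. Like these authors, we exploit rotation symmetry about the axis to which the environment couples.

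Section 2 defines the model. Section 3 introduces the pumped charge and the Floquet states, and Sec. 4 sets up our two methods. The theorems are stated and proved in Sec. 5, and Sec. 6 concludes. The appendices contain two technical proofs and the extension to other coupling operators.

## 2. The model

We set $\hbar$, $k_B$, the particle charge and the cell length to one, and write $\theta=\omega t$ and $\tau=2\pi/\omega$. As in [5], each momentum $k$ carries one fermion and has its own harmonic bath:
$$
H_k(t)=\mathbf R(k,\omega t)\cdot\boldsymbol\sigma+\sigma^zX+H_B .\tag{1}
$$
The field $\mathbf R$ is $2\pi$-periodic in both arguments. We write $R_x+iR_y=g\,e^{i\varphi}$ with $g\ge0$. For the Rice–Mele pump,
$$
R_x+iR_y=-J_1-J_2e^{ik},\qquad R_z=\Delta_0\sin\theta,\qquad J_{1,2}=J_0\pm\delta_0\cos\theta,
$$
with $J_0,\delta_0,\Delta_0>0$. Initially each two-level system is in an arbitrary state, uncorrelated with its thermal bath.

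The spectral function is Ohmic, $\mathcal J(\nu)=2\alpha\nu F(\nu)$. Let $X_0(t)$ be the freely evolving bath field and $G(t)=\langle X_0(t)X_0(0)\rangle$. Then
$$
\gamma(\nu)=\int e^{i\nu t}G(t)\,dt=\frac{4\pi\alpha\,\nu F(\nu)}{1-e^{-\nu/T}} .
$$
We allow two kinds of cutoff. One is the *exponential* cutoff $F=e^{-|\nu|/\omega_c}$ of [5]. The other is any *rational* cutoff, meaning an even rational function that is positive and finite on the real axis and is $O(\nu^{-6})$ at infinity. An example is $(1+\nu^2/\omega_c^2)^{-3}$.

The function $\nu/(1-e^{-\nu/T})$ is convex with slope between 0 and 1. Hence, for either cutoff, $\gamma$ and $\gamma''$ are measures of total variation $O(\alpha)$. It follows that
$$
|G(t)|\le\frac{C\alpha}{1+t^2},\tag{2}
$$
uniformly for $T$ in any fixed interval $[0,T_0]$. Throughout, $C$ and $c$ denote positive constants that may change from line to line.

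## 3. The pumped charge

Let $\rho_k(t)=(1+\mathbf r_k(t)\cdot\boldsymbol\sigma)/2$ be the exact reduced state. The charge per cycle, averaged over $M$ cycles, is
$$
\overline Q_M=\frac1M\int_{-\pi}^{\pi}\frac{dk}{2\pi}\int_0^{M\tau}dt\;\partial_k\mathbf R\cdot\mathbf r_k(t).\tag{3}
$$
We call its large-$M$ limit $\overline Q$. The Rice–Mele current of [5] differs from the integrand by $-\dot r_{k,z}/4$, which does not contribute to the limit.

If $\mathbf R$ never vanishes, the Thouless integer is
$$
\mathcal C=\frac1{4\pi}\iint\hat{\mathbf R}\cdot(\partial_\theta\hat{\mathbf R}\times\partial_k\hat{\mathbf R})\,d\theta\,dk,\qquad \hat{\mathbf R}=\mathbf R/|\mathbf R| .
$$

### 3.1 Floquet states at small frequency

For the finite-frequency result we make the following assumption.

**(A)** The field $\mathbf R$ is real analytic and nowhere zero. For no $k$ does $g(k,\cdot)$ vanish identically. The function $\bar E(k)=\int_0^{2\pi}|\mathbf R|\,d\theta$ is not constant.

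The Rice–Mele pump satisfies (A), with $\mathcal C=1$. The last condition holds because $|\mathbf R|^2$ is affine in $\cos k$ with slope $2J_1J_2$, so $\bar E$ is strictly concave in $\cos k$.

Fix an energy $E_0$ with $0<E_0<2\min|\mathbf R|$, and put $I=[E_0,\,3\max|\mathbf R|]$. Let $\psi_\pm(t)$ be the Floquet states of the isolated system and $\epsilon_\pm$ their quasi-energies, and let $\nu_n=\epsilon_+-\epsilon_-+n\omega$. We write $O(\eta)$ for a quantity bounded by $Ce^{-c/\omega}$. Powers of $1/\omega$ can be absorbed in this notation.

**Lemma 1.** *Assume (A) and let $\omega$ be small. There are a set $K_\omega$ of momenta, of measure $O(\eta)$, and a periodic unit vector field $\mathbf e=\hat{\mathbf R}+O(\omega)$, analytic and uniformly bounded in a fixed complex strip, with the following properties.*

*(a)* $\displaystyle-\frac1{2\pi\omega}\iint\partial_k\mathbf R\cdot\mathbf e\;d\theta\,dk=\mathcal C+O(\eta)$.

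*(b) For $k\notin K_\omega$, the Bloch vectors of $\psi_\pm$ are $\pm\mathbf e+O(\eta)$.*

*(c) Let $k\notin K_\omega$, and let $B(\theta)$ be a periodic matrix function, analytic and bounded by a constant in the strip. Then*
$$
\langle\psi_-(t)|B(\omega t)|\psi_+(t)\rangle=\sum_nB_ne^{-i\nu_nt},\qquad\sum_{\nu_n\notin I}|B_n|^2=O(\eta).
$$

The proof is in Appendix A. Part (a) is the familiar exponential accuracy of superadiabatic transport [15]. The set $K_\omega$ contains the Floquet resonances.

## 4. Analytical methods

### 4.1 Bloch–Redfield equation with a controlled remainder

Nathan and Rudner used Wick's theorem to bound the error of the Bloch–Redfield equation uniformly in time [16]. Their bound requires $\int_0^\infty t|G(t)|\,dt<\infty$, which fails for an Ohmic bath at $T=0$. The following variant needs only (2). We denote by $V(t,s)$ the propagator of the isolated two-level system.

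**Lemma 2.** *Let $0<\alpha\le1/2$. Then $\dot\rho+i[\mathbf R\cdot\boldsymbol\sigma,\rho]=O(\alpha)$. If $P_t=V(t,0)P_0V(t,0)^\dagger$ is a projector and $p=\mathrm{Tr}\,\rho P_t$, then*
$$
\dot p=2\,\mathrm{Re}\,\mathrm{Tr}\big(\rho\,[\sigma^z,P_t]\Lambda_t\big)+O\Big(\alpha^2\ln\frac1\alpha+\frac{\alpha}{1+t}\Big),\tag{4}
$$
*where*
$$
\Lambda_t=\int_0^\infty G(u)\,V(t,t-u)\,\sigma^z\,V(t,t-u)^\dagger\,du .
$$
*The constants depend only on the constant in (2).*

*Proof.* Let $U(t,s)$ be the propagator of $\mathbf R\cdot\boldsymbol\sigma+\sigma^zX_0(t)$. Write $U(t)=U(t,0)$, and $B(t)=U(t)^\dagger BU(t)$ for a spin operator $B$.

We apply Wick's theorem to the Dyson series, which converges absolutely because $G$ is bounded. For Hermitian $D$ this gives
$$
\langle U(t)^\dagger DX_0(t)U(t)\rangle=2\,\mathrm{Re}\Big[-i\int_0^tG(t-s)\,\langle D(t)\sigma^z(s)\rangle\,ds\Big].\tag{5}
$$
By (2), this is $O(\alpha)\|D\|$. Choosing $D=i[\sigma^z,B]$ proves the first claim. For $D=i[\sigma^z,P_t]$, the left side of (5) is $\dot p$.

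Now put $B_u=V(u,s)\sigma^zV(u,s)^\dagger$ for $s\le u\le t$. Then
$$
\frac d{du}\langle D(t)B_u(u)\rangle=\big\langle U(t)^\dagger D\,U(t,u)\,i[\sigma^z,B_u]\,X_0(u)\,U(u)\big\rangle .
$$
Contracting $X_0(u)$ with the fields in the propagators produces integrals of $G$ or $\bar G$ against bounded expectation values. The derivative is therefore $O(\alpha)$.

Replacing $\sigma^z(s)=B_s(s)$ by $B_t(t)$ thus changes (5) by at most
$$
C\int_0^\infty|G(u)|\min(1,\alpha u)\,du\le C\alpha^2\ln(1/\alpha).
$$
Extending the $s$-integral to $-\infty$ costs $O(\alpha/(1+t))$. ∎

### 4.2 Exact hierarchy at arbitrary coupling

Let $T>0$ and let the cutoff be rational. We use a Fock-space form of the hierarchical equations of motion [17], without truncation.

For $t\ge0$, the residue theorem expresses $G(t)$ as a finite sum of polynomials times decaying exponentials, plus a Matsubara series $\sum_jO(j^{-3})e^{-2\pi jTt}$. Hence
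$$
G(t)=\langle y_0,e^{-tN}y_1\rangle,\qquad \overline{G(t)}=\langle y_0,e^{-tN}y_2\rangle ,
$$
with $y_i\in\ell^2$. The operator $N$ is the direct sum of a finite matrix and a positive diagonal operator whose entries tend to infinity. We choose the basis of the finite block so that $N+N^\dagger\ge c$.

On $M_2(\mathbb C)\otimes\mathrm{Fock}(\ell^2)$, with vacuum $\Omega$, define
$$
\mathcal L_{\mathbf R}=\mathcal L_0-i[\mathbf R\cdot\boldsymbol\sigma,\,\cdot\,],
$$
$$
\mathcal L_0=-\hat N-i(\sigma^z_L-\sigma^z_R)\,a(y_0)-i\sigma^z_L\,a^\dagger(y_1)+i\sigma^z_R\,a^\dagger(y_2).
$$
Here $\hat N$ is the second quantisation of $N$, and the subscripts $L,R$ denote left and right multiplication.

The operator $\hat N$ is sectorial with compact resolvent, and $a,a^\dagger$ have relative bound zero with respect to it. So $e^{t\mathcal L_{\mathbf R}}$ is compact for $t>0$ [18]. By the Dyson series it is norm analytic in $\mathbf R$. We write $\mathrm{tr}(v)$ and $\mathbf r(v)$ for the trace and the Bloch vector of the vacuum component of $v$.

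Suppose $\sigma^z_L$ and $\sigma^z_R$ follow prescribed piecewise constant paths $s(t)$ and $s'(t)$. The vacuum then evolves into a multiple of a coherent state, with vacuum amplitude
$$
\exp\Big\{-\iint_{t>u}\big[s(t)-s'(t)\big]\big[G(t-u)s(u)-\overline{G(t-u)}s'(u)\big]\,dt\,du\Big\}.\tag{6}
$$
This is the Feynman–Vernon functional of (1) [19]. Expanding in $\mathbf R\cdot\boldsymbol\sigma$ shows that $\dot v=\mathcal L_{\mathbf R(t)}v$, with $v(0)=\rho(0)\otimes\Omega$, reproduces the exact reduced dynamics. This remains true when spin superoperators $S_i$ are inserted at intermediate times.

We next remove the unphysical directions. Call the vectors
$$
S_ne^{t_n\mathcal L_0}\cdots S_1e^{t_1\mathcal L_0}(\rho\otimes\Omega)
$$
*preparations*, and the functionals $\mathrm{tr}\circ S_ne^{t_n\mathcal L_0}\cdots S_1e^{t_1\mathcal L_0}$ *readouts*, where $t_i\ge0$. Let $\mathcal K$ be the closed span of the preparations, modulo the subspace annihilated by all readouts.

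Both subspaces are invariant under spin superoperators and under $e^{t\mathcal L_0}$. All the structure above therefore passes to the Hilbert space $\mathcal K$, where we work from now on. In $\mathcal K$, preparations span a dense set and readouts separate points.

Rotations about the $z$ axis commute with $\mathcal L_0$. From the definition of $\mathcal L_{\mathbf R}$ we also have
$$
\mathrm{tr}\circ\mathcal L_{\mathbf R}=0,\qquad r_z\circ\mathcal L_{\mathbf R}=2(R_xr_y-R_yr_x).\tag{7}
$$
In particular, $\mathcal K_0=\ker\mathrm{tr}$ is invariant.

**Lemma 3.** *For every $\alpha>0$ and $T>0$ the following hold.*

*(a) There is a smooth family $v_{\mathbf R}$, $\mathbf R\in\mathbb R^3$, with $\mathcal L_{\mathbf R}v_{\mathbf R}=0$, $\mathrm{tr}\,v_{\mathbf R}=1$ and $\mathbf r(v_{\mathbf R})=\nabla\mathcal F$. The free energy $\mathcal F$ depends only on $g$ and $R_z$. The magnetisation $m=\partial\mathcal F/\partial R_z$ equals $-\tanh(R_z/T)$ at $g=0$.*

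*(b) For $g>0$, the semigroup $e^{t\mathcal L_{\mathbf R}}$ decays exponentially on $\mathcal K_0$, locally uniformly in $\mathbf R$.*

*(c) For bounded $R_z$ there is $g_0>0$ such that, for $g\le2g_0$,*
$$
e^{t\mathcal L_{\mathbf R}}\big|_{\mathcal K_0}=e^{-\Gamma t}\,\Pi+O(e^{-ct}),\qquad\Gamma=\kappa(R_z)g^2+O(g^4),\qquad\kappa>0 .
$$
*Here $\Pi$ is a rank-one spectral projector, and $\Pi$ and $\Gamma$ are smooth in $\mathbf R$. At $g=0$ one has $r_x\circ\Pi=r_y\circ\Pi=0$.*

Return to equilibrium was established in [20] for weak coupling or weak tunnelling. We need it along the whole pumping cycle, so Appendix B gives a proof of the lemma.

## 5. Dissipative pumping results

Our first result concerns finite frequency and includes zero temperature.

**Theorem 1.** *Assume (A), take an exponential or rational cutoff, and fix $T_0$ and $0<E_0<2\min|\mathbf R|$. There are $C,c,\omega_0>0$ such that*
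$$
\limsup_{M\to\infty}\big|\overline Q_M-\mathcal C\big|\le C\Big[e^{-c/\omega}+\frac{e^{-E_0/T}}{\omega}+\frac{\alpha\ln(1/\alpha)}{\omega}+\frac{\alpha}{\omega^2}\Big]\tag{8}
$$
*for all $0<\omega\le\omega_0$, $0\le T\le T_0$, $0<\alpha\le1/2$ and all initial states of the two-level systems.*

At $T=0$ and $\alpha\to0^+$, only the exponential term remains. At $\alpha=0$ the error is instead of order $\omega^2$ [4]. The coupling need not be exponentially small for the bath to help: $\alpha=\omega^5$ already gives an error $O(\omega^3)$.

For the second result, call a point $x=(k,\theta)$ with $g=0$ a *vortex*. We assume the following.

**(B)** The field $\mathbf R$ is smooth. Its components $R_x,R_z$ are even in $k$, and $R_y$ is odd. At each vortex, $\partial_kR_z=0$ and the Jacobian $\partial(R_x,R_y)/\partial(\theta,k)$ is nonzero.

Let $q_x=\pm1$ be the sign of this Jacobian. Assumption (B) covers bipartite chains with real hoppings of any finite range, provided their vortices are nondegenerate. It does not require a gap.

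**Theorem 2.** *Assume (B) and take a rational cutoff. For every $\alpha>0$ and $T>0$, and all sufficiently small $\omega$, the limit $\overline Q$ exists and is independent of the initial state. Moreover,*
$$
\overline Q=\frac12\sum_{\text{vortices }x}q_x\tanh\frac{R_z(x)}{T}+O(\omega^{1/3}).\tag{9}
$$
*The constant in the error term may depend on $\alpha$ and $T$.*

The Rice–Mele pump has two vortices. The one at $(k,\theta)=(\pi,\pi/2)$ has $q=1$ and $R_z=\Delta_0$. The one at $(\pi,3\pi/2)$ has $q=-1$ and $R_z=-\Delta_0$. Therefore
$$
\boxed{\;\lim_{\omega\to0}\overline Q=\tanh(\Delta_0/T)\quad\text{for every }\alpha>0.\;}\tag{10}
$$

The thermal error is thus governed by $2\Delta_0$ and not by the minimum gap. For $\Delta_0\gg T\gg J_0,\delta_0$, the pump is almost quantised although the temperature is far above that gap.

For comparison, take $\delta_0=J_0$, so that $|\mathbf R(k,0)|=2J_0$ for all $k$. If the two-level systems are prepared thermally and then isolated, their Bloch vectors are those of the ground-state evolution multiplied by $\tanh(2J_0/T)$. Their adiabatic charge is then $\tanh(2J_0/T)$, as in the flat-band example of [21]. When $\Delta_0>2J_0$, keeping the bath attached therefore improves the adiabatic pump at every positive temperature and every coupling.

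### 5.1 Floquet populations: proof of Theorem 1

Fix $k\notin K_\omega$ and define
$$
p=\langle\psi_+|\rho|\psi_+\rangle,\qquad \xi=\langle\psi_+|\rho|\psi_-\rangle,\qquad f=\langle\psi_-|\sigma^z|\psi_+\rangle=\sum_nf_ne^{-i\nu_nt}.
$$
By Lemma 2, $\dot p$ and $\dot\xi$ are $O(\alpha)$. We write $\langle\!\langle\cdot\rangle\!\rangle$ for the average over $[0,M\tau]$, and omit terms that vanish as $M\to\infty$.

*Coherences.* Let $b=\langle\psi_-|B|\psi_+\rangle$, with $B$ as in Lemma 1(c). The part of $b$ with frequencies outside $I$ has root mean square $O(\eta)$. The remaining part has a bounded primitive, whose root mean square is at most $C/E_0$. Integration by parts gives
$$
\langle\!\langle\xi b\rangle\!\rangle=O(\alpha+\eta).\tag{11}
$$

*Populations.* In the Floquet basis, the main term of (4) is
$$
w_\uparrow(1-p)-w_\downarrow p+4\,\mathrm{Re}\Lambda_{++}\;\mathrm{Re}(f\xi),\tag{12}
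$$
where
$$
w_\downarrow(t)=2\,\mathrm{Re}\int_0^\infty G(u)\,\overline{f(t)}f(t-u)\,du,\qquad
w_\uparrow(t)=2\,\mathrm{Re}\int_0^\infty G(u)\,f(t)\overline{f(t-u)}\,du .
$$
By Lemma 1(b),
$$
\mathrm{Re}\Lambda_{++}=\int_0^\infty\mathrm{Re}\,G(u)\,e_z(\theta-\omega u)\,du+O(\alpha\eta).
$$
The integral is analytic in $\theta$ and is $O(\alpha)$ in the strip. By (11), the last term of (12) therefore has average $O(\alpha^2+\alpha\eta)$.

The functions $w_\downarrow$ and $w_\uparrow$ are $\tau$-periodic and $O(\alpha)$. Their means are the Floquet golden-rule rates
$$
W_\downarrow=\sum_n|f_n|^2\gamma(\nu_n),\qquad W_\uparrow=\sum_n|f_n|^2\gamma(-\nu_n).
$$
Within one period, $p$ varies by $O(\alpha/\omega)$. Since $p$ is bounded, $\langle\!\langle\dot p\rangle\!\rangle$ vanishes as $M\to\infty$. Averaging (4) gives
$$
(W_\uparrow+W_\downarrow)\langle\!\langle p\rangle\!\rangle=W_\uparrow+O\big(\alpha\eta+\alpha^2\ln(1/\alpha)+\alpha^2/\omega\big).\tag{13}
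$$

The total weight $\sum_n|f_n|^2$ is the period average of $1-e_z^2+O(\eta)$. By (A), it is bounded below uniformly in $k$. By Lemma 1(c), all but $O(\eta)$ of this weight lies in $I$.

On $I$ we have $\gamma(\nu)\ge c\alpha$ and $\gamma(-\nu)\le e^{-E_0/T}\gamma(\nu)$. Everywhere, $0\le\gamma\le C\alpha$. Hence
$$
W_\downarrow\ge c\alpha,\qquad W_\uparrow\le e^{-E_0/T}W_\downarrow+O(\alpha\eta),
$$
and (13) yields
$$
0\le\langle\!\langle p\rangle\!\rangle\le e^{-E_0/T}+O\big(\eta+\alpha\ln(1/\alpha)+\alpha/\omega\big).\tag{14}
$$

*Charge.* The current is
$$
\partial_k\mathbf R\cdot\mathbf r=-(1-2p)\,\partial_k\mathbf R\cdot\mathbf e+2\,\mathrm{Re}\big(\xi\,\langle\psi_-|\partial_k\mathbf R\cdot\boldsymbol\sigma|\psi_+\rangle\big)+O(\eta).
$$
We average it using (11) and (14), multiply by $\tau$, and integrate over $k$. The current is bounded, so $K_\omega$ contributes $O(\eta)$. Lemma 1(a) then gives (8), with Fatou's lemma used to take the upper limit under the $k$-integral. ∎

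### 5.2 Arbitrary coupling strength: proof of Theorem 2

The relaxation rate vanishes at the vortices, so adiabatic expansions for gapped generators [22] do not apply directly. We first control the lag behind equilibrium, then reduce the charge to a response integral, and finally evaluate that integral.

Put $\varepsilon=\omega^{2/3}$ and $g_\varepsilon=(g^2+\varepsilon)^{1/2}$. By (B) there are finitely many vortices, and near each one $g$ is comparable to the distance from it.

*Step 1: the periodic state.* Choose a smooth function $\chi(g)\in[0,1]$ equal to 1 for $g\le g_0$ and to 0 for $g\ge2g_0$. On $\mathcal K_0$ define
$$
\|v\|_{\mathbf R}=\chi\,\big(\|\Pi v\|+\|(1-\Pi)v\|\big)+(1-\chi)\|v\| .
$$
These norms are uniformly equivalent to $\|\cdot\|$ and are Lipschitz in $\mathbf R$. By Lemma 3(b,c), for a sufficiently large fixed $t_0$,
$$
\|e^{t_0\mathcal L_{\mathbf R}}v\|_{\mathbf R}\le e^{-cg^2t_0}\|v\|_{\mathbf R}.
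$$
Over a time $t_0$, the driven propagator $\mathcal U$ differs from the frozen one by $O(\omega)$. Multiplying these steps gives
$$
\|\mathcal U(t,t-u)|_{\mathcal K_0}\|\le C\exp\Big(-c\int_{t-u}^tg^2\,dt'+C\omega u\Big).
$$

We claim that
$$
\frac1u\int_{t-u}^tg^2\,dt'\ge c\,\big[g(t)^2+\min(\omega u,1)^2\big].
$$
Let $d$ be the distance of $(k,\omega t)$ from the vortices. If $\omega u\le d/2$, the whole interval stays at distance at least $d/2$, and the claim follows. Otherwise, half of the interval lies at distance at least $c\min(\omega u,1)$ from the finitely many vortex phases, and $g(t)\le C\min(\omega u,1)$.

The term $C\omega u$ is bounded when $\omega u\le1$. When $\omega u>1$, it is absorbed by the decay for small $\omega$. Thus
$$
\|\mathcal U(t,t-u)|_{\mathcal K_0}\|\le C\exp\big\{-cu\,[g(t)^2+\min(\omega u,1)^2]\big\}.
$$
Every solution of unit trace therefore converges, uniformly in $k$, to the periodic solution $v_{\mathbf R}+w$, where
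$$
w(t)=-\omega\int_{-\infty}^t\mathcal U(t,s)\,\partial_\theta v_{\mathbf R}\,ds,\qquad
\|w\|\le C\omega\min(g^{-2},\omega^{-2/3})\le\frac{C\omega}{g_\varepsilon^2}.\tag{15}
$$

*Step 2: reduction to a response integral.* Let $j=\partial_k\mathbf R\cdot\mathbf r$ be the current functional. The equilibrium term $j(v_{\mathbf R})=\partial_k\mathcal F$ integrates to zero over $k$.

On $\mathcal K_0$ define $\ell_\varepsilon=j\circ(\mathcal L_{\mathbf R}-\varepsilon)^{-1}$, and define $\ell_0$ in the same way away from the vortices. The equation $\dot w=\mathcal L_{\mathbf R}w-\omega\partial_\theta v_{\mathbf R}$, taken in weak form, gives
$$
\frac d{dt}\ell_\varepsilon(w)=j(w)+\varepsilon\ell_\varepsilon(w)-\omega\,\ell_\varepsilon(\partial_\theta v_{\mathbf R})+\omega\,(\partial_\theta\ell_\varepsilon)(w).
$$
Integrating over a period and over $k$, we obtain the exact formula
$$
\overline Q=\frac1{2\pi}\iint\Big[\ell_\varepsilon(\partial_\theta v_{\mathbf R})-(\partial_\theta\ell_\varepsilon)(w)-\frac\varepsilon\omega\,\ell_\varepsilon(w)\Big]d\theta\,dk .\tag{16}
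$$

Near a vortex, $\ell_\varepsilon$ equals $-(j\circ\Pi)/(\Gamma+\varepsilon)$ plus a term that is smooth in $(k,\theta,\varepsilon)$. The smooth functional $j\circ\Pi$ vanishes at the vortex, by Lemma 3(c) and because $\partial_kR_z=0$ there. It is therefore $O(g)$. Also $|\Gamma+\varepsilon|\ge cg_\varepsilon^2$ and $\partial_\theta\Gamma=O(g)$. Consequently
$$
\|\ell_\varepsilon\|\le\frac C{g_\varepsilon},\qquad\|\partial_\theta\ell_\varepsilon\|\le\frac C{g_\varepsilon^2},\qquad\|\ell_\varepsilon-\ell_0\|\le\frac{C\varepsilon}{g\,g_\varepsilon^2}.
$$
Together with (15), these bounds show that replacing the bracket in (16) by $\ell_0(\partial_\theta v_{\mathbf R})$ costs at most
$$
C\int_0^\infty\Big[\frac{\varepsilon}{g\,g_\varepsilon^2}+\frac{\omega}{g_\varepsilon^4}+\frac{\varepsilon}{g_\varepsilon^3}\Big]g\,dg\le C\Big(\varepsilon^{1/2}+\frac\omega\varepsilon\Big).
$$
Therefore
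$$
\overline Q=\frac1{2\pi}\iint j\big(\mathcal L_{\mathbf R}^{-1}\partial_\theta v_{\mathbf R}\big)\,d\theta\,dk+O(\omega^{1/3}).\tag{17}
$$
The integrand is $O(1/g)$, so the integral converges absolutely.

*Step 3: evaluation.* Use the coordinates $(u^a)=(g,\varphi,R_z)$, and put $\mu_a=\partial_a\mathbf R\cdot\mathbf r$. The integrand of (17) is
$$
\sum_{a,b}\partial_ku^a\,K_{ab}\,\partial_\theta u^b,\qquad K_{ab}=\mu_a\big(\mathcal L_{\mathbf R}^{-1}\partial_bv_{\mathbf R}\big).
$$
By rotation symmetry, $K_{ab}$ depends only on $g$ and $R_z$. Its $\varphi$ row and $\varphi$ column can be computed exactly.

For the row, (7) states that $\mu_\varphi=\frac12r_z\circ\mathcal L_{\mathbf R}$. Hence
$$
K_{\varphi b}=\tfrac12\,\partial_bm .
$$

For the column, rotation symmetry gives $\partial_\varphi v_{\mathbf R}=-\frac i2[\sigma^z,v_{\mathbf R}]$. Differentiating $\mathcal L_{\mathbf R}v_{\mathbf R}=0$ with respect to $R_z$ gives $\mathcal L_{\mathbf R}\partial_{R_z}v_{\mathbf R}=i[\sigma^z,v_{\mathbf R}]$. So $\mathcal L_{\mathbf R}^{-1}\partial_\varphi v_{\mathbf R}=-\frac12\partial_{R_z}v_{\mathbf R}$. Since $\mu_a$ does not depend on $R_z$,
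$$
K_{a\varphi}=-\tfrac12\,\partial_{R_z}\partial_a\mathcal F=-\tfrac12\,\partial_am .
$$

The remaining terms have $a,b\in\{g,R_z\}$. They are odd in $k$, because $g$ and $R_z$ are even, and they cancel in the integral. The integral in (17) is therefore
$$
\frac1{4\pi}\iint\big(\partial_\theta m\,\partial_k\varphi-\partial_km\,\partial_\theta\varphi\big)\,d\theta\,dk=\frac1{4\pi}\int d(m\,d\varphi).\tag{18}
$$
We apply Stokes' theorem to the torus with small discs around the vortices removed. The phase $\varphi$ winds by $2\pi q_x$ around $x$, so (18) equals $-\frac12\sum_xq_x\,m(x)$. Lemma 3(a) gives $m(x)=-\tanh(R_z(x)/T)$, which proves (9). ∎

Equation (18) explains the independence of the coupling. The bath changes $m$ across the torus, but not at the vortices, where $\sigma^z$ is conserved.

It also shows what a thermally weighted Berry curvature leaves out. If the uncoupled value $m=-\hat R_z\tanh(|\mathbf R|/T)$ is inserted in (18), derivatives of $\hat R_z$ give the weighted curvature. Derivatives of the thermal factor give an additional term of the same order.

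## 6. Conclusions

We have proved dissipation assisted Thouless pumping for the exact dynamics of the model of [5]. At zero temperature and vanishingly weak coupling, the bath turns the $\omega^2$ correction into an exponentially small one. At positive temperature and any coupling, the adiabatic charge is determined by the vortices alone and equals $\tanh(\Delta_0/T)$.

The results have three limitations. They do not determine the small-$\omega$ behaviour at exactly $T=0$ with $\alpha$ held fixed, and the terms containing $\alpha$ in (8) are only upper bounds. Theorem 2 needs a rational cutoff, because its proof uses exponential decay of the bath correlations. Finally, both theorems rely on the momentum-diagonal baths of [5], and we do not expect (10) to survive scattering between different momenta.

## Appendix A. Proof of Lemma 1

*Superadiabatic axis.* Start from $\mathbf e_0=\hat{\mathbf R}$, which is analytic for $|\mathrm{Im}\,k|,|\mathrm{Im}\,\theta|\le2s$ if $s$ is small. Iterate
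$$
\mathbf v_n=\mathbf R-\frac\omega2\,\mathbf e_n\times\partial_\theta\mathbf e_n,\qquad\mathbf e_{n+1}=\frac{\mathbf v_n}{\sqrt{\mathbf v_n\cdot\mathbf v_n}} .
$$
Let $d_n$ be the supremum of $|\mathbf e_n-\mathbf e_{n-1}|$ for $|\mathrm{Im}\,\theta|\le2s-nL\omega$, where $L$ is a large constant. Then $d_1\le C\omega$.

On the next strip, Cauchy's estimate bounds $\partial_\theta(\mathbf e_n-\mathbf e_{n-1})$ by $d_n/(L\omega)$. By induction, $\mathbf e_n$ and $\partial_\theta\mathbf e_n$ stay uniformly bounded, and
$$
d_{n+1}\le C(\omega+1/L)\,d_n\le d_n/2 .
$$
Stop at $n=\lfloor s/(L\omega)\rfloor-1$. Put $\mathbf e=\mathbf e_n$ and $E=\sqrt{\mathbf v_n\cdot\mathbf v_n}=|\mathbf R|+O(\omega)$. In the strip of half-width $s$, the field
$$
\tilde{\mathbf R}=E\,\mathbf e+\frac\omega2\,\mathbf e\times\partial_\theta\mathbf e
$$
satisfies $|\tilde{\mathbf R}-\mathbf R|\le\delta$, where $\delta=C2^{-n}=O(\eta)$.

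The second term of $\tilde{\mathbf R}$ generates parallel transport along $\mathbf e$. The Hamiltonian $\tilde{\mathbf R}\cdot\boldsymbol\sigma$ therefore has the exact Floquet states
$$
\tilde\psi_\pm=\chi_\pm(\theta)\exp\Big(\mp\frac i\omega\int_0^\theta E\Big),
$$
where $\chi_\pm$ are the parallel-transported eigenvectors of $\mathbf e\cdot\boldsymbol\sigma$. These spinors are analytic in $\theta$ and uniformly bounded over one period of the strip.

*Part (a).* Since $\tilde{\mathbf R}\cdot\mathbf e=E$,
$$
\partial_k\tilde{\mathbf R}\cdot\mathbf e=\partial_kE-\frac\omega2\,\mathbf e\cdot(\partial_\theta\mathbf e\times\partial_k\mathbf e).
$$
The maps $\mathbf e$ and $\hat{\mathbf R}$ have the same degree, and $\partial_k(\tilde{\mathbf R}-\mathbf R)=O(\delta)$ by Cauchy's estimate. Integrating proves (a).

*Part (b).* The one-period propagator of $\tilde{\mathbf R}\cdot\boldsymbol\sigma$ has eigenvalues $e^{\mp i\Theta(k)/2}$. Here $\omega\Theta=2\bar E+O(\omega)$, and the same holds for each $k$-derivative. Define
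$$
K_\omega=\{k:|\sin(\Theta/2)|\le\sqrt\delta\}.
$$
The function $\bar E$ is analytic and nonconstant. So the Brillouin zone is covered by finitely many fixed intervals, on each of which $|\partial_k^j\Theta|\ge c/\omega$ for some $j\ge1$.

On such an interval, van der Corput's sublevel estimate shows that $\Theta$ is within $C\sqrt\delta$ of a given value only on a set of measure $O(\delta^{1/(2j)})$. Only $O(1/\omega)$ multiples of $2\pi$ are relevant. Hence $|K_\omega|=O(\eta)$.

Outside $K_\omega$, the two eigenvalues are at least $2\sqrt\delta$ apart. Over one period, the true propagator differs from the auxiliary one by $O(\tau\delta)$. With suitable phases, the true quasi-energies and periodic Floquet modes therefore differ from the auxiliary ones by $O(\tau\sqrt\delta)=O(\eta)$. This proves (b).

*Part (c).* For the auxiliary states, the Fourier coefficients are
$$
\tilde B_n=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\langle\chi_-|B|\chi_+\rangle\,\exp\Big[\frac i\omega\int_0^\theta(\tilde\nu_n-2E)\Big],\qquad\tilde\nu_n=\nu_n+O(\eta).
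$$
The integrand is periodic and extends analytically.

Let $\nu_n\notin I$. In a thin fixed strip, $\mathrm{Re}(\tilde\nu_n-2E)$ has a constant sign and modulus at least $c[1+\mathrm{dist}(\nu_n,I)]$. Shift the contour up if this sign is positive, and down otherwise. This gives
$$
|\tilde B_n|\le Ce^{-c[1+\mathrm{dist}(\nu_n,I)]/\omega}.
$$
By Parseval's identity and the comparison in part (b), $\sum_n|B_n-\tilde B_n|^2=O(\eta)$. This proves (c). ∎

## Appendix B. Proof of Lemma 3

Let $\mathfrak M$ be the tensor product of $M_2(\mathbb C)$ with the Araki–Woods algebra of the thermal bath. It is a factor. We use two published facts.

1. If $\int_0^\infty(\nu^{-1}+\nu^2)\mathcal J(\nu)\,d\nu<\infty$, then for constant $\mathbf R$, any coupling and any $T>0$, the Hamiltonian (1) defines a dynamics $A\mapsto A(t)$ on $\mathfrak M$ with a faithful normal KMS state $\langle\cdot\rangle_{\mathbf R}$ [23]. Since $\mathfrak M$ is a factor, this is its only normal KMS state.
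2. Under the bounded perturbation $\mathbf R\cdot\boldsymbol\sigma$, the relative free energy $\mathcal F(\mathbf R)$ is real analytic and $\nabla\mathcal F=\langle\boldsymbol\sigma\rangle_{\mathbf R}$ [24].

By rotation symmetry, $\mathcal F$ depends only on $g$ and $R_z$. At $g=0$, the operator $\sigma^z$ is conserved, and the symmetry $(\sigma^z,X)\to(-\sigma^z,-X)$ gives its two sectors equal weight at $R_z=0$. Hence $m=-\tanh(R_z/T)$ at $g=0$.

*Step 1: for $g>0$, every $A\in\mathfrak M$ with $A(t)=e^{i\lambda t}A$, $\lambda\in\mathbb R$, is a scalar.*

Let $\mathcal D$ be the set of real functions whose Fourier transform lies in $C_c^\infty(\mathbb R\setminus\{0\})$. The Weyl operators $W=\exp\big(i\int h(t)X_0(t)\,dt\big)$ with $h\in\mathcal D$ generate the bath algebra. They satisfy
$$
WX_0(t)W^\dagger=X_0(t)+\zeta(t),\qquad\hat\zeta\propto\mathcal J\hat h .
$$
Since $\mathcal J(\nu)\neq0$ for $\nu\neq0$, the function $\zeta$ ranges over all of $\mathcal D$. The shift relation implies
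$$
U(t)^\dagger WU(t)=Y(t)W,\qquad \dot Y=-i\zeta(t)\sigma^z(t)Y,\qquad Y(0)=1 .
$$
The norm limits $W_\pm=Y(\pm\infty)W$ therefore exist.

Let $W^{(t)}$ be the free evolution of $W$. We claim that $[A,W^{(t)}]\to0$ strongly as $|t|\to\infty$, for every $A\in\mathfrak M$. If $A'$ is a polynomial in spin and Weyl operators, $[A',W^{(t)}]\to0$ in norm, by the Riemann–Lebesgue lemma.

For general $A$, let $\Psi$ be the cyclic and separating vector of the maximally mixed spin times the free thermal state. Choose $Z$ in the commutant with $\|(W-Z)\Psi\|\le\epsilon$. If $\|A'\|\le\|A\|$, invariance of $\Psi$ under the free evolution gives
$$
\|[A-A',W^{(t)}]\Psi\|\le2\epsilon\|A\|+(1+\|Z\|)\,\|(A-A')\Psi\|
$$
for all $t$. By Kaplansky's density theorem, the last term can be made arbitrarily small. Since $\Psi$ is separating, the claim follows.

Now suppose $A(t)=e^{i\lambda t}A$. Up to a phase, $[A,Y(t)W]$ is the interacting evolution of $[A,W^{(-t)}]$. The state $\langle\cdot\rangle_{\mathbf R}$ is invariant, normal and faithful, so $[A,W_\pm]=0$.

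Thus $A$ commutes with $Y(\infty)Y(-\infty)^\dagger$. Expanding to first order in $h$ gives
$$
\int\zeta(t)\,[A,\sigma^z(t)]\,dt=0\qquad\text{for all }\zeta\in\mathcal D .
$$
A bounded continuous function with Fourier support in $\{0\}$ is constant. So $B=[A,\sigma^z(t)]$ does not depend on $t$. Differentiating at $t=0$ shows that $A$ commutes with
$$
\sigma^\varphi=(R_x\sigma^y-R_y\sigma^x)/g .
$$

The operator $B$ also satisfies $B(t)=e^{i\lambda t}B$, so it too commutes with $\sigma^\varphi$. But $B=[A,\sigma^z]$ anticommutes with $\sigma^\varphi$. Hence $B=0$.

It follows that $A$ commutes with all spin operators and with every $\sigma^z(t)$. It then commutes with $W=Y(-\infty)^\dagger W_-$ as well. So $A$ is central, and therefore a scalar.

*Step 2: the spectrum for $g>0$.* For any $A\in\mathfrak M$, each weak limit point of $t^{-1}\int_0^te^{-i\lambda s}A(s)\,ds$ is an eigenoperator of the dynamics. By Step 1, these averages converge to $\langle A\rangle_{\mathbf R}$ for $\lambda=0$, and to zero otherwise.

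A matrix element of $e^{t\mathcal L_{\mathbf R}}$ between a readout and a preparation has the form $\phi(A(t))$. Here $A\in\mathfrak M$, the functional $\phi$ is normal, and $\phi(1)$ is the trace of the preparation.

By compactness, $e^{t\mathcal L_{\mathbf R}}$ is a finite sum of exponentials times polynomials, plus an exponentially decaying remainder. The matrix elements above determine operators on $\mathcal K$ and are bounded in time, so no growing term can occur. Their time averages exclude nonzero imaginary eigenvalues.

The averages also show that the projector at zero is $v\mapsto\mathrm{tr}(v)\,v_{\mathbf R}$, with $\mathbf r(v_{\mathbf R})=\nabla\mathcal F$. Perturbation theory for this isolated simple eigenvalue gives (b), and gives (a) for $g>0$.

*Step 3: the spectrum for $g=0$.* In the same matrix elements, $s$ and $s'$ are now constant during the long interval of length $t$.

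If $s\ne s'$, the modulus of (6) is $e^{-2\gamma(0)t+O(1)}$. This tends to zero because $\gamma(0)=4\pi\alpha TF(0)>0$.

If $s=s'$, the expression (6) converges to the product of a factor depending only on the past and a factor depending only on $s$ and the future. The limit depends on the preparation only through its two populations, both of which are conserved.

Zero is therefore a semisimple double eigenvalue, and the rest of the semigroup decays exponentially. The functionals $(\mathrm{tr},r_z)$ are coordinates on the kernel. Rotations about $z$ preserve these coordinates, so they fix the kernel pointwise, and $r_x=r_y=0$ on it.

*Step 4: small $g$.* The two-dimensional spectral subspace continues analytically in $\mathbf R$, with the same coordinates. The vector $v_{\mathbf R}$ has coordinates $(1,m(\mathbf R))$, so it extends smoothly through $g=0$. This completes (a).

The traceless direction defines $\Pi$ and the eigenvalue $-\Gamma$, which is even in $g$. In second-order perturbation theory, $\Gamma$ is the sum of the two spin-flip rates. Each rate is the integral of the weight (6) over a single interval with $s\ne s'$, preceded by an infinite interval with $s=s'$. This gives the usual golden-rule expression [19]:
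$$
\kappa=\sum_\pm\int_{-\infty}^\infty e^{\pm2iR_zt-\Phi(t)}\,dt,\qquad
\Phi(t)=\frac2\pi\,\mathrm{p.v.}\!\int\frac{\gamma(\nu)}{\nu^2}\big(1-e^{-i\nu t}\big)\,d\nu .
$$

The integrable function $e^{-\Phi}$ is the Fourier transform of an infinitely divisible probability law. Its Lévy density $2\gamma(\nu)/(\pi\nu^2)$ is positive. Split off the compound Poisson factor with Lévy density $2\gamma(\nu)/[\pi(1+\nu^2)]$. The one-jump term of this factor, convolved with the remaining law, is continuous and everywhere positive. The density of the full law is therefore everywhere positive, and $\kappa>0$. This proves (c). ∎

## Appendix C. Other coupling operators

A coupling through $\mathbf n\cdot\boldsymbol\sigma$ reduces to (1) by a fixed spin rotation. We keep the definition (3) of the charge.

For the Rice–Mele pump, $\mathbf R(k,\cdot)$ never stays on a fixed axis. Theorem 1 therefore holds for every direction $\mathbf n$.

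For a $\sigma^x$ coupling and $\delta_0<J_0$, the rotated field $(-R_z,R_y,R_x)$ satisfies (B). Its vortices lie at $k,\theta\in\{0,\pi\}$, with $q=\cos k\cos\theta$. The two at $k=0$ both have $R_x=-2J_0$, and their contributions cancel. The two at $k=\pi$ have $R_x=2q\delta_0$. Theorem 2 then gives
$$
\lim_{\omega\to0}\overline Q=\tanh(2\delta_0/T).
$$
The thermal law thus depends on which operator couples to the bath, although it does not depend on the coupling strength.
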